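# Compatible splits do not cut triangles: a short proof of the Herrmann–Joswig theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann and Joswig proved that the split complex of the hypersimplex is a subcomplex of the tropical pre-Grassmannian, now called the Dressian. We give a short proof from the definitions. A subdivision by compatible splits can create a new edge only inside a 2-dimensional face. The 2-faces of a hypersimplex are triangles, and a split cannot cut a triangle. We also give short proofs of the two other principal results of their paper: the description of the split complex of the hypersimplex, and the split decomposition theorem.

## 1. Introduction

A *split* of a polytope $P$ is a subdivision without new vertices that has exactly two maximal cells. Two splits are *compatible* if their separating hyperplanes do not meet in the relative interior of $P$. The sets of pairwise compatible splits form the *split complex* $\operatorname{Split}(P)$.

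Each weight function on the vertices of $P$ induces a regular subdivision. Grouping the weights by the subdivision they induce gives the *secondary fan* [DRS], which we consider modulo affine functions. For $0<k<n$, the *hypersimplex* is

$$\Delta(k,n)=\{x\in[0,1]^n : x_1+\dots+x_n=k\}.$$

A subdivision of $\Delta(k,n)$ is a *matroid subdivision* if the vertices of each cell are the indicator vectors of the bases of a matroid. The *Dressian* $\operatorname{Dr}(k,n)$ is the subfan of the secondary fan formed by the weights that induce matroid subdivisions. Its intersection with the unit sphere is a polytopal complex.

**Theorem 1** (Herrmann–Joswig [HJ, Theorem 7.8]). *The complex $\operatorname{Split}(\Delta(k,n))$ is a polytopal subcomplex of $\operatorname{Dr}(k,n)$. That is, every compatible set of splits is the set of rays of a simplicial cone of the secondary fan, and the subdivision belonging to this cone is a matroid subdivision.*

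### Previous proofs

The theorem makes two claims, one about the fan and one about matroids.

In [HJ], the claim about the fan is derived from the split decomposition theorem and from the fact that the tight span of a compatible system is a tree. Both results are due to Hirai [Hi]. The claim about matroids is proved by induction on $k$ and $n$. The induction step uses the classification of the splits of $\Delta(k,n)$ and a numerical criterion for their compatibility. The base case $k=2$ uses the Speyer–Sturmfels identification of the tropical Grassmannian of lines with the space of trees [SS].

Other work offers shortcuts for the matroid claim.

- Joswig and Schröter [JS, §2] note that the case of a single split follows from the edge characterization of matroid polytopes [GGMS].
- Bérczi, Király, Schwarcz, Yamaguchi and Yokoi [BKSYY, §3] give a short proof that the constraints $|X|\le k$ and $|X\cap A_i|\le r_i$ define a matroid if $|A_i\cap A_j|\le r_i+r_j-k$ for $i\neq j$. This is the simplest replacement for the induction that I know. To reach Theorem 1 from it, one still needs the classification, the compatibility criterion, the absence of new vertices, and the claim about the fan.
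- By a theorem of Speyer [Sp, Proposition 2.2], it suffices to check the three-term Plücker relations, that is, the octahedral faces. Schröter [Sc, §3] argues with these faces for nested matroids. This route relies on a local-to-global theorem, and it too needs a further argument for the fan.

### What is new

The contribution is a proof of all of Theorem 1 that needs no induction, no classification of splits, no compatibility criterion, no tight spans, no split decomposition and no Plücker relations.

Its core is the dimension bound (2) below. The bound shows that compatible splits create no new edges in *any* polytope whose 2-faces are triangles. I have not seen this statement in the literature. It rests on the fact that compatible hyperplanes meeting in the relative interior of a face agree on that face. An instance of this fact for hypersimplices appears in the face count of Ferroni and Schröter [FS].

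Section 2 fixes notation, and Section 3 is the complete proof. Sections 4 and 5 reprove the other two principal results of [HJ]. They are not used for Theorem 1.

## 2. Notation

We work in the affine hull of $P$, so $P$ is full-dimensional. Let $V$ be its vertex set. An affine function $h$ *cuts* a set if it takes both positive and negative values there.

The two maximal cells of a split have the form $P\cap\{h\ge0\}$ and $P\cap\{h\le0\}$. Such cells have new vertices exactly where $h$ cuts an edge. So splits are given by the affine functions that **cut $P$ but cut no edge of $P$**. We call $P\cap\{h=0\}$ the *wall* of the split. Its *split weight* is $h^+|_V$, where $h^+=\max(h,0)$.

For $w\in\mathbb R^V$ and $x\in P$, put

$$\widehat w(x)=\min\Big\{\sum_{v\in V} t_vw(v) \;:\; t_v\ge0,\ \sum t_v=1,\ \sum t_vv=x\Big\}.$$

This is the convex piecewise affine function whose graph is the lower hull of the lifted vertices. Its domains of linearity are the maximal cells of the regular subdivision $\Sigma_w$. We use two immediate facts.

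**(A)** If a sum of convex functions is affine on a convex set, then so is each summand. Indeed, each summand is then also concave.

**(B)** Let $f$ be convex on $P$, and let $w=f|_V$. If $P$ is covered by polytopes with vertices in $V$ on which $f$ is affine, then $f=\widehat w$. Indeed, convexity gives $f\le\widehat w$. Writing $x$ as a convex combination of the vertices of a covering polytope gives $\widehat w(x)\le f(x)$.

## 3. Proof of Theorem 1

Let $h_1,\dots,h_m$ define distinct, pairwise compatible splits of an arbitrary polytope $P$. Let $\Sigma$ be the polytopal complex obtained by slicing $P$ along all the hyperplanes $H_i=\{h_i=0\}$. Its cells are the faces of the polytopes $P\cap\{\pm h_1\ge0,\dots,\pm h_m\ge0\}$.

For $j\ne i$, the function $h_j$ has no zero on the convex set $H_i\cap\operatorname{int}P$, so it has constant sign there. The closure of this set is the wall $P\cap H_i$. Hence

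$$\text{no } h_j \text{ cuts a wall } P\cap H_i. \tag{1}$$

**Lemma 2.** *Every vertex of $\Sigma$ is a vertex of $P$. If all 2-faces of $P$ are triangles, then every edge of $\Sigma$ is an edge of $P$.*

*Proof.* Let $G$ be a cell of $\Sigma$ and $x$ a point in its relative interior. Let $F$ be the face of $P$ that has $x$ in its relative interior. The affine hull of $G$ is defined by the inequalities that are tight at $x$, so

$$\operatorname{aff}G=\operatorname{aff}F\ \cap\bigcap_{i:\,x\in H_i}H_i .$$

Suppose that $x\in H_i\cap H_j$. Then $h_j$ vanishes at the relative interior point $x$ of $F\cap H_i$, and by (1) it does not cut this set. So $h_j$ vanishes on all of $\operatorname{aff}F\cap H_i$. Thus at most one hyperplane is needed in the intersection above, and

$$\dim F\le\dim G+1. \tag{2}$$

In both cases of the lemma, it follows that $F$ is a point, an edge or a triangle. Any two vertices of $F$ are then joined by an edge of $P$, so no $h_i$ cuts $F$. Hence $F$ is itself a cell of $\Sigma$. It shares the relative interior point $x$ with $G$, so $G=F$. ∎

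**Lemma 3.** *A weight $w$ satisfies $\Sigma_w=\Sigma$ if and only if it is the restriction to $V$ of a function*

$$f=\ell+\sum_{i=1}^m\lambda_ih_i^+\qquad\text{with $\ell$ affine and all }\lambda_i>0. \tag{3}$$

*Moreover, the split weights $h_i^+|_V$ are linearly independent modulo affine functions.*

*Proof.* Let $w=f|_V$ with $f$ as in (3). The function $f$ is convex. By (A), it is affine on a convex set exactly when no $h_i$ cuts that set. So its domains of linearity are the maximal cells of $\Sigma$. Their vertices lie in $V$ by Lemma 2. Hence (B) gives $\widehat w=f$, and so $\Sigma_w=\Sigma$.

Conversely, suppose that $\Sigma_w=\Sigma$, and fix $i$. Every other $h_j$ has constant nonzero sign on $H_i\cap\operatorname{int}P$. So the same two maximal cells lie on the two sides of this set at each of its points. The affine pieces of $\widehat w$ on these two cells agree on $H_i$, and therefore differ by a multiple of $h_i$. Thus there is a number $\lambda_i$ such that $\widehat w-\lambda_ih_i^+$ is affine near every point of $H_i\cap\operatorname{int}P$. We have $\lambda_i>0$, because $\widehat w$ is convex and the two pieces are different.

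Each interior point of $P$ lies on at most one $H_i$. So $\widehat w-\sum_i\lambda_ih_i^+$ is locally affine on the connected set $\operatorname{int}P$, and hence affine on $P$. This gives (3).

Finally, $w$ determines $f=\widehat w$, and $f$ determines $\lambda_i$ through its change of slope across $H_i$. The linear map $(\ell,\lambda)\mapsto f|_V$ is therefore injective on the open set where all $\lambda_i>0$. So it is injective. ∎

**Proof of Theorem 1.** By Lemma 3, the closed secondary cone of $\Sigma$ is the simplicial cone spanned by the $m$ split weights. Its faces are the cones of the subsets of the given splits. Hence $\operatorname{Split}(P)$ is a subcomplex of the secondary fan. It remains to show that $\Sigma$ is a matroid subdivision when $P=\Delta(k,n)$.

A face of $\Delta(k,n)$ is obtained by fixing some coordinates at $0$ or $1$. So a face of dimension $d\ge1$ is a copy of $\Delta(k',d+1)$ with $1\le k'\le d$. In particular, the edge vectors have the form $e_q-e_p$, and the 2-faces are the triangles $\Delta(1,3)$ and $\Delta(2,3)$. By Lemma 2, the vertices and edges of any cell $Q$ of $\Sigma$ are vertices and edges of $\Delta(k,n)$.

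Basis exchange now follows by the standard argument for one direction of the theorem of [GGMS], which we include. Write $e_I$ for the indicator vector of $I$. Let $e_I$ and $e_J$ be vertices of $Q$, and let $a\in I\setminus J$. As in any polytope, $e_J-e_I$ is a nonnegative combination of the edge vectors of $Q$ leaving $e_I$. Each of these is $e_q-e_p$ with $p\in I$ and $q\notin I$.

Coordinate $a$ of $e_J-e_I$ is negative, so some $e_b-e_a$ has a positive coefficient. None of these edge vectors is negative in coordinate $b$, so $b\in J\setminus I$. The other end of this edge is the vertex $e_{(I\setminus\{a\})\cup\{b\}}$ of $Q$. This is the basis exchange axiom. ∎

Both hypotheses for the edge statement of Lemma 2 are needed. A split of a square creates a diagonal. So do any two of the three pairwise incompatible splits of the octahedron $\Delta(2,4)$.

## 4. The split complex of the hypersimplex

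In [HJ], the following description is an ingredient of the proof of Theorem 1. Here it is a consequence of Section 3.

Write $x(A)=\sum_{p\in A}x_p$ for $A\subseteq[n]$. Call $(A,r)$ *admissible* if $r$ is an integer with $0<r<|A|$ and $0<k-r<n-|A|$. For an integer $r$, this says exactly that $x(A)-r$ cuts $\Delta(k,n)$. The *complementary* pair $([n]\setminus A,\,k-r)$ defines the same hyperplane with its sides exchanged.

**Theorem 4** ([HJ, §5]).

1. *The split hyperplanes of $\Delta(k,n)$ are the hyperplanes $x(A)=r$ with $(A,r)$ admissible.*
2. *Two distinct splits $(A,r)$ and $(B,s)$ are compatible if and only if, after complementing neither, one or both pairs,*
$$|A\cap B|\le r+s-k.$$

The four choices in part 2 are the four inequalities of [HJ, Proposition 5.4].

*Proof of 1.* For an admissible pair, $x(A)-r$ is an integer at each vertex and changes by at most $1$ along an edge. So it cuts no edge and defines a split.

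Conversely, let $h=\sum_p c_px_p-t$ define a split with wall $W$. The $c_p$ are not all equal, so $A=\{p:c_p=c_1\}$ is a proper nonempty subset of $[n]$. By Lemma 2, every edge of $W$ has a direction $e_q-e_p$, and $c_p=c_q$ because $h$ vanishes on $W$. So $x(A)$ is constant along every edge of $W$, and hence on $W$. Its value $r$ is an integer, since the vertices of $W$ are $0/1$-vectors. As $W$ spans the split hyperplane, that hyperplane is $x(A)=r$. It meets the interior of $\Delta(k,n)$, so $(A,r)$ is admissible.

*Proof of 2.* Suppose that an interior point $x$ lies on both hyperplanes. Then

$$r+s-k=x(A\cap B)-x\big([n]\setminus(A\cup B)\big)\le|A\cap B|.$$

Since $0<x_p<1$ for all $p$, equality would force $B=[n]\setminus A$ and $s=k-r$. The splits are distinct, so the inequality is strict. This applies to all four choices of pairs.

Now suppose that the splits are compatible. By (1), after complementing $(B,s)$ if necessary, we have $x(B)\le s$ on the wall of $(A,r)$. The convex set $\Delta(k,n)\cap\{x(B)>s\}$ then misses that wall. After complementing $(A,r)$ if necessary, we have $x(A)<r$ throughout this set.

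Assume that $|A\cap B|>r+s-k$. Choose an $r$-subset of $A$ and an $(s+1)$-subset of $B$ with the largest possible overlap, namely $\min(r,s+1,|A\cap B|)$. Their union has size

$$\max\big(s+1,\ r,\ r+s+1-|A\cap B|\big)\le k.$$

Any $k$-set containing this union gives a vertex with $x(B)>s$ and $x(A)\ge r$. This is a contradiction. ∎

## 5. The split decomposition theorem

Let $P$ be arbitrary again. Now let $h_1,\dots,h_m$ define *all* the splits of $P$, each listed once, and put $w_i=h_i^+|_V$.

A decomposition $w=u_1+\dots+u_r$ is *coherent* if $\widehat w=\widehat u_1+\dots+\widehat u_r$. A weight $w$ is *split prime* if no decomposition $w=(w-tw_i)+tw_i$ with $t>0$ is coherent.

In [HJ], coherence is phrased as $E_w=E_{u_1}+\dots+E_{u_r}$, where $E_u$ is the polyhedron of affine functions $a$ with $a\ge-u$ on $V$. The two definitions agree. By linear programming duality, $\min_{a\in E_u}a(x)=-\widehat u(x)$ for $x\in P$. So $\widehat u$ encodes the support function of $E_u$, and support functions add under Minkowski sums.

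**Theorem 5** (Hirai [Hi]; [HJ, Theorem 3.10]; for metrics, Bandelt–Dress [BD]). *Every weight $w$ has a unique coherent decomposition $w=w_0+\sum_i\lambda_iw_i$ with all $\lambda_i\ge0$ and $w_0$ split prime.*

We follow Hirai's idea of subtracting the largest multiple of each split function that preserves convexity. The proof shows that the coherent coefficient vectors form a box.

*Proof.* For $\lambda\in\mathbb R^m_{\ge0}$, put $f_\lambda=\widehat w-\sum_i\lambda_ih_i^+$ and $u_\lambda=f_\lambda|_V$.

*Step 1. The decomposition $w=u_\lambda+\sum_i\lambda_iw_i$ is coherent if and only if $f_\lambda$ is convex.*

By (B), we have $\widehat{\lambda_iw_i}=\lambda_ih_i^+$. So coherence means $f_\lambda=\widehat{u_\lambda}$, which implies convexity. Conversely, if $f_\lambda$ is convex, then it is affine on each cell of $\Sigma_w$ by (A). Hence $f_\lambda=\widehat{u_\lambda}$ by (B).

*Step 2. The function $f_\lambda$ is convex if and only if every $g_i=\widehat w-\lambda_ih_i^+$ is convex.*

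Each $g_i$ is $f_\lambda$ plus a convex function, which gives one direction. For the other, by continuity it suffices to prove convexity on generic segments in $P$. Such a segment misses every $H_i\cap H_j$ with $i\ne j$, since these sets are empty or have codimension two. Near each point of the segment, all but at most one of the $h_i^+$ are therefore affine. There $f_\lambda$ differs by an affine function from $\widehat w$ or from some $g_i$. So $f_\lambda$ is locally convex on the segment, and hence convex on it.

*Step 3. Conclusion.*

The numbers $t\ge0$ for which $\widehat w-th_i^+$ is convex form a closed interval $[0,\alpha_i]$. It is bounded because $h_i^+$ is convex and not affine on $P$. By Steps 1 and 2, the coherent vectors $\lambda$ form the box $\prod_i[0,\alpha_i]$.

Let $\lambda$ lie in this box, so that $\widehat{u_\lambda}=f_\lambda$, and let $t>0$. By Step 1 applied to $u_\lambda$, the decomposition $u_\lambda=(u_\lambda-tw_i)+tw_i$ is coherent exactly when $f_\lambda-th_i^+$ is convex. This holds exactly when $\lambda_i+t\le\alpha_i$. So $u_\lambda$ is split prime if and only if $\lambda=(\alpha_1,\dots,\alpha_m)$. ∎
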